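\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Almost quadratic entire solutions]{Entire solutions of the $k$-Hessian equation with almost quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large $k$ and $n\ge 2k-2$, we construct non-quadratic entire admissible solutions of $\sigma_k(D^2u)=1$ on $\R^n$ that grow like $|z|^{2+\eta_k}$ and satisfy $D^2u\ge-\delta|z|^{\eta_k}I$, where $\eta_k\sim 6/k$ and $\delta>0$ is arbitrary. Hence semiconvexity in the Chang--Yuan conjecture cannot be relaxed by any power independent of $n$ and $k$. We also prove that $\eta_k$ is the exact threshold for rigidity of doubly radial solutions in dimension $2k-2$.
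\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_j(A)$ be the $j$-th elementary symmetric polynomial of the eigenvalues of a symmetric matrix $A$. A smooth function $u$ on $\R^n$ is an \textit{admissible} solution of the \textit{$k$-Hessian equation} if
\begin{equation}\label{eq}
\sigma_k(D^2u)=1,\qquad D^2u\in\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}.
\end{equation}
The Liouville problem asks for conditions that force an entire solution to be a quadratic polynomial. Two natural ones are the growth bound
\begin{equation}\label{growth}
|u(z)|\le C(1+|z|)^{2+p}
\end{equation}
and the one-sided Hessian bound
\begin{equation}\label{semi}
D^2u(z)\ge -C(1+|z|)^{p}I .
\end{equation}

If $k=1$, then either condition implies rigidity for every $p<1$, in every dimension, since harmonic polynomials have integer degree. If $k=n$, then no condition is needed, by the theorem of J\"orgens, Calabi, and Pogorelov.

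If $2\le k\le n-1$, then some condition is needed in general: Warren \cite{War} found non-polynomial entire solutions for $n\ge 2k-1$. Chang--Yuan \cite{CY} conjectured that \textit{semiconvexity}, which is \eqref{semi} with $p=0$, is enough. This was proved for $k=2$ by Shankar--Yuan \cite{SY}. For $k\ge3$, convex entire solutions are quadratic by recent work of Zhou--Zhu \cite{ZZ}.

Warren's solutions grow exponentially, so they say nothing about the room between $p=0$ and the failure of rigidity. One may ask whether subcubic growth is still sufficient, as it is for the Laplace equation, or at least whether some $p>0$ works for all $n$ and $k$. We show that the answer is no, for both \eqref{growth} and \eqref{semi}, and we find the optimal $p$ in a symmetry class.

\medskip
\noindent\textbf{Notations.} The following conventions hold throughout.
\begin{itemize}
\item[I.] We put $m=k-1$. Points of $\R^{2m}$ are written $z=(x,y)\in\R^m\times\R^m$, with $r=|x|$ and $s=|y|$. Balls $B_R$ are centered at $0$.
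\item[II.] We set $X=\{y=0\}$, $Y=\{x=0\}$, and $\Pi=X\cup Y$.
\item[III.] A function on $\R^{2m}$ is \textit{doubly radial} if it depends only on $(r,s)$ and is also unchanged when $r$ and $s$ are exchanged.
\item[IV.] Unless stated otherwise, $c$ and $C$ are positive constants that may depend on $k$.
\end{itemize}
\medskip

We prove two theorems, one on existence and one on rigidity.

\begin{theorem}\label{main1}
There are an integer $k_0$ and numbers $\eta_k\in(0,1)$, $k\ge k_0$, with
\[
\lim_{k\to\infty}k\,\eta_k=6,
\]
such that the following holds. For all $k\ge k_0$, $n\ge 2k-2$, and $\delta>0$, there is a real analytic solution $u$ of \eqref{eq} on $\R^n$ with
\[
0\le u\le |z|^2+\delta|z|^{2+\eta_k},\qquad D^2u\ge-\delta|z|^{\eta_k}I,\qquad
\limsup_{|z|\to\infty}\frac{u(z)}{|z|^{2+\eta_k}}>0 .
\]
In particular, $u$ is not a polynomial. If $n=2k-2$, then $u$ is doubly radial.
\end{theorem}

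\begin{corollary}\label{cor}
For every $p>0$, all sufficiently large $k$, and all $n\ge2k-2$, equation \eqref{eq} has a non-quadratic entire solution that satisfies both \eqref{growth} and \eqref{semi}. The constant in \eqref{semi} can be taken arbitrarily small.
\end{corollary}

\begin{theorem}\label{main2}
Let $k\ge k_0$, and let $u$ be a smooth doubly radial solution of \eqref{eq} on $\R^{2k-2}$. If $u$ satisfies \eqref{growth} or \eqref{semi} for some $p<\eta_k$, then $u$ is a quadratic polynomial.
\end{theorem}

\begin{remark}
By Theorem \ref{main1}, both cases of Theorem \ref{main2} fail at $p=\eta_k$. The number $\eta_k$ is defined by a first order ordinary differential equation in Section \ref{hom}. We do not compute $k_0$.
\end{remark}

\begin{remark}
These results do not settle the Chang--Yuan conjecture itself, which to our knowledge is open for $3\le k\le n-1$. Theorem \ref{main2} verifies it for doubly radial solutions with $n=2k-2$ and $k\ge k_0$. Corollary \ref{cor} shows that $p=0$ is the only exponent $p\ge 0$ for which the conjecture can hold for all $n$ and $k$. The same applies to any weakening of convexity in \cite{ZZ} by a power.
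\end{remark}

Much of the earlier work on \eqref{eq} assumes the lower bound $u\ge c|z|^2-C$. Under this assumption, rigidity was proved by Bao--Chen--Guan--Ji \cite{BCGJ} for convex solutions, by Li--Ren--Wang \cite{LRW} for $(k+1)$-admissible solutions, by B. Wang \cite{BW} for $2k>n$, and by Hu--Jiao \cite{HJ} in general. Our solutions are bounded on $\Pi$, so these theorems do not apply to them. Without a growth assumption, Qiu--Yan--Zhou--Zhu \cite{QYZZ} extended the theorem of Shankar--Yuan to the quotients $\sigma_k/\sigma_l$ with $k-l\le2$. In the negative direction, Li \cite{Li1} gave further explicit examples of exponential growth, and in \cite{Li2} constructed non-polynomial entire solutions of the critical special Lagrangian equation.

Our solutions are asymptotic to a homogeneous solution $v$ of $\sigma_k(D^2v)=0$ on $\R^{2m}\setminus\Pi$ that vanishes on the two planes $X$ and $Y$. Near each plane, $v$ behaves like a power less than $2$ of the distance, as do the singular solutions of Pogorelov and Urbas \cite{Urb}. The degree of $v$ is close to $2$ for the following reason. The function $|x||y|$ has degree two and solves $\sigma_m=0$ off $\Pi$, and the passage from $\sigma_m$ to $\sigma_{m+1}$ turns out to be a perturbation of size $1/m$. To produce an entire solution, we trap solutions of Dirichlet problems between $O(m)\times O(m)$-invariant barriers, following the scheme of Bombieri--De Giorgi--Giusti \cite{BDG} for minimal graphs. Two difficulties arise. The lower barrier has to stay below $v$ and be admissible near $\Pi$, where the equation degenerates. Also, \eqref{eq} has no pure interior Hessian estimate for $k\ge3$, so the limit could be singular. We resolve the first with a decaying correction that is strictly subharmonic on $X$ and on $Y$. For the second, we use the lower barriers again, as comparison functions in the Pogorelov estimate of Chou--Wang \cite{CW}; see Mooney \cite{Moo} for a similar use of that estimate.

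\section{Preliminaries}

From now on $n=2m$, $k=m+1$, and $m\ge8$. The case $n>2m$ is treated at the end of the proof of Theorem \ref{main1}.

We use the following standard properties of $\Gamma_k$; see \cite{CNS,XW}. It is a convex cone, and it is the component of $\{\sigma_k>0\}$ that contains $I$. A matrix in $\overline\Gamma_j$ with $\sigma_j>0$ lies in $\Gamma_j$. The function $\sigma_k^{1/k}$ is concave on $\overline\Gamma_k$, and
\begin{equation}\label{mono}
A\in\Gamma_k,\quad A\le B\quad\Longrightarrow\quad B\in\Gamma_k,\quad\sigma_k(B)\ge\sigma_k(A).
\end{equation}
The restriction of a matrix in $\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. Since $n-k+1=m$, it follows that
\begin{equation}\label{trace}
\tr_EA>0\quad\text{for all }A\in\Gamma_k\text{ and all subspaces }E\text{ of dimension }m .
\end{equation}
The difference of two solutions of \eqref{eq} obeys the maximum and minimum principles. One solution is $c_0|z|^2/2$, where $c_0=\binom nk^{-1/k}<1$.

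The analytic input is collected in the next theorem.

\begin{theorem}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Theorem 1]{CNS})} On a ball with smooth boundary data, \eqref{eq} has a unique solution that is smooth up to the boundary.
\item[(b)] \textup{(\cite{Tru}, \cite[Theorem 3.2]{CW})} A smooth solution of \eqref{eq} in $B_R$ satisfies $|Du(0)|\le C(n,k)R^{-1}\osc_{B_R}u$.
\item[(c)] \textup{(\cite[Theorem 4.1]{CW}, \cite[Section 4]{XW})} Let $u$ and $w$ be smooth near the closure of a bounded domain $\Omega$. Suppose that $u$ solves \eqref{eq}, that $D^2w\in\Gamma_k$, that $w>u$ in $\Omega$, and that $w=u$ on $\pd\Omega$. Then $(w-u)^4|D^2u|\le C$ in $\Omega$, where $C$ depends only on $n$, $k$, and upper bounds for $\operatorname{diam}\Omega$ and $\sup_\Omega(|Du|+|Dw|)$.
\item[(d)] \textup{(Evans--Krylov and Schauder theory \cite{GT}, and \cite{Mor})} For smooth solutions of \eqref{eq}, a Hessian bound gives interior bounds on all higher derivatives. An entire solution with bounded Hessian is quadratic. Smooth solutions are real analytic.
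\end{itemize}
\end{theorem}

Let $w=w(r,s)$. Off $\Pi$, the matrix $D^2w$ has the eigenvalues
\[
a=\frac{w_r}{r}\qquad\text{and}\qquad b=\frac{w_s}{s},
\]
each of multiplicity $m-1$. The two other eigenvalues are those of the $2\times2$ Hessian of $w$ in $(r,s)$, which we call the radial block.

\begin{lemma}\label{radial}
Let $u$ be a smooth doubly radial solution of \eqref{eq} on $\R^{2m}$. Then $u$ is increasing in $r$ and in $s$, $D^2u(0)=c_0I$, and
\[
D^2u(z)\ge-\sqrt2\,m\,\frac{|Du(z)|}{|z|}\,I\qquad\text{for }z\ne0 .
\]
\end{lemma}

\begin{proof}
By \eqref{trace}, $u(\cdot,y)$ is a strictly subharmonic radial function on $\R^m$, so $u_r>0$ for $r>0$. In the same way $u_s>0$ for $s>0$. Symmetry makes $D^2u(0)$ a multiple of $I$, and \eqref{eq} determines the multiple.

For the last claim we may assume $0<r\le s$. A negative eigenvalue $\lambda$ belongs to the radial block. Apply \eqref{trace} to the span of its eigenvector and the $m-1$ angular directions in $y$. This gives $\lambda>-(m-1)u_s/s$, and $s\ge|z|/\sqrt2$.
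\end{proof}

We now compute $\sigma_k$ on homogeneous functions. Put $h=1/m$. For $1\le j\le m$ and $\theta\ge0$, set
\[
i=m+1-j,\qquad \mu=\frac im,\qquad\nu=\frac jm,\qquad \omega_j=\binom mi\binom mj\theta^{j-1}.
\]
Thus $\mu+\nu=1+h$. We write $\av{\,\cdot\,}$ for the average over $j$ with weights $\omega_j$.

\begin{lemma}\label{formula}
Let $\eta\in[0,1]$, $\kappa=2+\eta$, and $t=\log(r/s)$. Given a smooth function $\alpha(t)$ with values in $(0,\kappa)$, put
\begin{equation}\label{ansatz}
w=s^\kappa\exp\int_0^t\alpha,\qquad\beta=\kappa-\alpha,\qquad\theta=e^{2t}\beta/\alpha .
\end{equation}
Then $\sigma_k(D^2w)=0$ off $\Pi$ if and only if
\begin{equation}\label{ode}
\alpha'=\Phi(t,\alpha):=-\alpha\beta\,\frac{\av{-h+(\mu-\nu)(\alpha-1)-\eta\nu(2\mu-1)}}{\av{\mu\beta+\nu\alpha+\kappa\eta\mu\nu}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $a=\alpha w/r^2$ and $b=\beta w/s^2$, so $\theta=b/a$. Moreover,
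\begin{equation}\label{block}
\frac{r^2w_{rr}}{w}=\alpha^2-\alpha+\alpha',\qquad
\frac{s^2w_{ss}}{w}=\beta^2-\beta+\alpha',\qquad
\frac{rs\,w_{rs}}{w}=\alpha\beta-\alpha'.
\end{equation}
The number $\sigma_k(D^2w)$ is the coefficient of $\zeta^{m+1}$ in
\[
(1+a\zeta)^{m-1}(1+b\zeta)^{m-1}\big[(1+w_{rr}\zeta)(1+w_{ss}\zeta)-w_{rs}^2\zeta^2\big].
\]
Since $\binom{m-1}{i-1}=\mu\binom mi$ and $\binom{m-1}{j-1}=\nu\binom mj$, this coefficient is
\[
a^mb\sum_{j=1}^m\omega_j\left[\Big(1+\mu\Big(\frac{w_{rr}}a-1\Big)\Big)\Big(1+\nu\Big(\frac{w_{ss}}b-1\Big)\Big)-\mu\nu\frac{w_{rs}^2}{ab}\right].
\]
Insert \eqref{block}. The terms in $(\alpha')^2$ cancel, and the bracket becomes
\[
1+\mu(\alpha-2)+\nu(\beta-2)-2\eta\mu\nu+\frac{\alpha'}{\alpha\beta}\big(\mu\beta+\nu\alpha+\kappa\eta\mu\nu\big).
\]
Now use $\mu+\nu=1+h$ and $\beta-2=\eta-\alpha$ to obtain \eqref{ode}.
\end{proof}

\section{Homogeneous solutions of the degenerate equation}\label{hom}

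This section produces the exponent $\eta_k$, the profile $v$ of our solutions at infinity, and a barrier of any smaller degree.

We begin with three observations on \eqref{ode}. First, the weights are proportional to $\binom mi\binom mj\alpha^{i-1}(e^{2t}\beta)^{j-1}$. So $\Phi$ is smooth on $\R\times[0,\kappa]$ and vanishes for $\alpha=0$ and $\alpha=\kappa$. Solutions that start in $(0,\kappa)$ therefore stay there for all $t$.

Second, exchanging $r$ and $s$ shows that $\kappa-\alpha(-t)$ is a solution whenever $\alpha(t)$ is. Hence the solution with $\alpha(0)=\kappa/2$ satisfies $\alpha(t)=\kappa-\alpha(-t)$, and the corresponding function \eqref{ansatz} is doubly radial.

Third, for $\alpha\in(0,\kappa)$, the function $\Phi$ is smooth in $(\xi,\alpha,\eta)$ up to $\xi=0$, where $\xi=e^{2t}$. At $\xi=0$ only the term $j=1$ survives, and the numerator in \eqref{ode} equals
\begin{equation}\label{star}
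(1-h)(\alpha-\alpha_*),\qquad\text{where}\quad\alpha_*=1+\frac{1+\eta}{m-1}\in(1,2).
\end{equation}
Thus $(0,\alpha_*)$ is a hyperbolic saddle of the planar system $\xi'=2\xi$, $\alpha'=\Phi$. By the unstable manifold theorem, exactly one solution $\alpha_\eta$ of \eqref{ode} tends to $\alpha_*$ as $t\to-\infty$. It satisfies $\alpha_\eta-\alpha_*=O(e^{2t})$, and $\alpha_\eta(0)$ is continuous in $\eta$.

\begin{lemma}\label{shoot}
Let $\eta=\gamma/m$. As $m\to\infty$,
\[
m\Big(\alpha_\eta(0)-\frac\kappa2\Big)\longrightarrow2-\frac\gamma3\qquad\text{uniformly for }\gamma\in[0,7].
\]
\end{lemma}

\begin{proof}
In this proof all constants are independent of $m$. Put $B=m(\alpha-1)$ and $J(t)=e^t/(1+e^t)$. Suppose that $t\le0$ and $|B|\le6$. Then $\alpha$, $\beta$, $\theta e^{-2t}$, and the denominator in \eqref{ode} are all $1+O(h)$. By Lemma \ref{conc} in the Appendix, $\av{|\nu-J|}\to0$ uniformly. So in this region \eqref{ode} reads
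\begin{equation}\label{limit}
B'=1-(1-2J)(B-\gamma J)+o(1),
\end{equation}
where $o(1)\to0$ as $m\to\infty$, uniformly in $t$, $B$, and $\gamma$.

Fix $\eps\in(0,1)$ and define
\[
B_\pm=\frac{1\pm\eps+\gamma\big(\frac12J-\frac23J^2\big)}{1-J}.
\]
For $t\le0$ we have $0<B_\pm<6$. Using $J'=J(1-J)$, one checks that
\[
B_\pm'=1\pm\eps-(1-2J)(B_\pm-\gamma J),\qquad B_\pm(-\infty)=1\pm\eps .
\]
The function $B=m(\alpha_\eta-1)$ has the limit $m(1+\eta)/(m-1)=1+O(h)$ at $-\infty$. So for large $m$ it lies between $B_-$ and $B_+$ near $-\infty$. By \eqref{limit}, it cannot have a first contact with either of them in $t\le0$. Therefore $B(0)$ lies between the two values $B_\pm(0)=2\pm2\eps+\gamma/6$. Since $m(\alpha_\eta(0)-\kappa/2)=B(0)-\gamma/2$, the lemma follows.
\end{proof}

For large $m$, the continuous function $\eta\mapsto\alpha_\eta(0)-(2+\eta)/2$ is thus positive at $0$ and negative at $7/m$. We define $\eta_k$ to be its \textit{first positive zero}. Lemma \ref{shoot} gives $m\eta_k\to6$, and hence $k\eta_k\to6$. We fix $k_0\ge9$ so that $\eta_k$ exists and
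\begin{equation}\label{three}
3\le m\eta_k\le7\qquad\text{for }k\ge k_0 .
\end{equation}
In the rest of the paper $k\ge k_0$, $\eta=\eta_k$, $\kappa=2+\eta$, and $v$ is the function \eqref{ansatz} built from $\alpha_\eta$. It is doubly radial and homogeneous of degree $\kappa$. Off $\Pi$ it is smooth and positive, and $\sigma_k(D^2v)=0$.

\begin{proposition}\label{v}
The function $v$ has the following properties.
\begin{itemize}
\item[(a)] For $0<r\le s$ we have $c\,r^{\alpha_*}s^{\kappa-\alpha_*}\le v\le C\,r^{\alpha_*}s^{\kappa-\alpha_*}$. In particular, $v$ extends continuously by $0$ on $\Pi$.
\item[(b)] Off $\Pi$ we have $D^2v\in\overline\Gamma_k\cap\Gamma_{k-1}$, and the matrix $D\sigma_k(D^2v)$ is positive definite.
\item[(c)] For $0<r\le s$ we have $a=v_r/r\ge c|z|^\eta$. In an orthonormal frame of $X\oplus Y$ whose first vector is $(x/r,0)$,
\[
a^{-1}D^2v\longrightarrow P:=\operatorname{diag}(\alpha_*-1,1,\dots,1)\oplus0\qquad\text{uniformly as }r/s\to0 .
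\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from $\alpha_\eta-\alpha_*=O(e^{2t})$. The lower bound in (c) follows from (a), since $a=\alpha_\eta v/r^2$ and $\alpha_*<2$. The limit in (c) follows from \eqref{block}, since $\alpha_\eta'\to0$ and $b/a\to0$ as $t\to-\infty$.

We prove (b). The eigenvalues $a$ and $b$ are positive. The radial block also has a positive eigenvalue, because the second derivative of $v$ along rays is $\kappa(\kappa-1)v/|z|^2>0$. So the spectrum is $(\lambda',\lambda_n)$, where all $n-1$ entries of $\lambda'$ are positive, and
\[
\sigma_k(\lambda')+\lambda_n\sigma_{k-1}(\lambda')=0 .
\]
Increasing $\lambda_n$ makes $\sigma_k$ positive and leads into the positive cone. Hence $D^2v\in\overline\Gamma_k$.

The eigenvalue of $D\sigma_k(D^2v)$ that corresponds to $\lambda_n$ is $\sigma_{k-1}(\lambda')>0$. For $l<n$ it is $F_l=\sigma_{k-1}(\lambda'')+\lambda_n\sigma_{k-2}(\lambda'')$, where $\lambda''$ is $\lambda'$ with $\lambda_l$ removed. If $F_l\le0$, then Newton's inequality gives the contradiction
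\[
0=\lambda_lF_l+\sigma_k(\lambda'')+\lambda_n\sigma_{k-1}(\lambda'')\le\sigma_k(\lambda'')-\frac{\sigma_{k-1}(\lambda'')^2}{\sigma_{k-2}(\lambda'')}<0 .
\]
So $D\sigma_k(D^2v)$ is positive definite. Its trace is $m\,\sigma_{k-1}(D^2v)$, and therefore $D^2v\in\Gamma_{k-1}$.
\end{proof}

Below the degree $\kappa$, the symmetric solution of \eqref{ode} vanishes at most linearly on $\Pi$. This is the source of the rigidity in Theorem \ref{main2}.

\begin{proposition}\label{W}
Let $0<\eta'<\eta_k$ and $\kappa'=2+\eta'$. There is a continuous function $W$ on $\R^{2m}$, homogeneous of degree $\kappa'$ and smooth off $\Pi$, such that
\[
\sigma_k(D^2W)=0\ \text{ off }\Pi,\qquad W(z)\ge c\,\dist(z,\Pi)\,|z|^{\kappa'-1}.
\]
Here $c>0$ depends on $k$ and $\eta'$.
\end{proposition}

\begin{proof}
In this proof \eqref{ode} and \eqref{star} are taken with the parameter $\eta'$. Let $\alpha$ be the solution with $\alpha(0)=\kappa'/2$, and let $W$ be the doubly radial function given by \eqref{ansatz}. Since $\alpha>0$, the quotient $W/s^{\kappa'}$ has a finite limit as $t\to-\infty$. So $W$ extends continuously to $\R^{2m}$.

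As $\eta_k$ is the first zero, $\alpha(0)<\alpha_{\eta'}(0)$. Hence $\alpha<\alpha_{\eta'}$ everywhere, and by uniqueness $\alpha$ does not tend to $\alpha_*$ at $-\infty$. So there is $\eps\in(0,\alpha_*-1)$ such that $\alpha\le\alpha_*-\eps$ along a sequence $t\to-\infty$. By \eqref{star}, $\Phi$ has a positive lower bound on $(-\infty,-T]\times[1,\alpha_*-\eps]$ for large $T$. Followed backward in $t$, the solution therefore reaches $(0,1]$ and stays there. We conclude that $W\ge c\,s^{\kappa'}e^t=c\,r\,s^{\kappa'-1}$ for $r\le s$. Since $\dist(z,\Pi)=\min(r,s)$, the claim follows by symmetry.
\end{proof}

\section{Subsolutions below the homogeneous profile}

The function $v$ will be our upper barrier. To get a lower barrier, we compose $v$ with a convex function and add a negative term that decays at infinity. For $\eps\in(0,\frac12]$ and $\rho\ge2$, define
\[
f_\eps(q)=\int_0^q\big(1-\eps(1+\zeta)^{-\tau}\big)\,d\zeta,\quad\tau=\frac\eta{2\kappa},
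\qquad
\psi_\rho(z)=-4\rho^2\Big(1+\frac{|z|^2}{\rho^2}\Big)^{-1/2}.
\]
On $[0,\infty)$ we have $\frac12\le f_\eps'\le1$, $f_\eps''>0$, and $(1-\eps)q\le f_\eps(q)\le q$. Also
\[
D^2\psi_\rho=e(z)\Big(I-\frac{3\,z\otimes z}{\rho^2+|z|^2}\Big),\qquad e(z)=4\Big(1+\frac{|z|^2}{\rho^2}\Big)^{-3/2}.
\]
With $\|\cdot\|$ denoting the operator norm, it follows that
\begin{equation}\label{psi}
\|D^2\psi_\rho\|\le2e\le8,\qquad\tr_YD^2\psi_\rho\ge(m-3)e,\qquad D^2\psi_\rho\ge I\ \text{ in }B_{\rho/2}.
\end{equation}

\begin{proposition}\label{sub}
For each $\eps\in(0,\frac12]$ there is $\rho=\rho(\eps)$ such that
\[
V_\eps=f_\eps(v)+\psi_{\rho}
\]
satisfies $D^2V_\eps\in\Gamma_k$ and $\sigma_k(D^2V_\eps)\ge2$ on $\R^{2m}\setminus\Pi$.
\end{proposition}

\begin{proof}
By symmetry we may assume $0<r\le s$. We drop the subscripts and write
\begin{equation}\label{D2V}
D^2V=f'(v)D^2v+f''(v)\,Dv\otimes Dv+D^2\psi .
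\end{equation}

\begin{itemize}
\item[Step 1.] \textit{The ball $|z|\le\rho/2$.} Here $D^2V\ge f'D^2v+I$ by \eqref{psi}. Since $f'D^2v\in\overline\Gamma_k$, concavity and \eqref{mono} give $D^2V\in\Gamma_k$ and $\sigma_k(D^2V)\ge\sigma_k(I)\ge2$.

\item[Step 2.] \textit{Near $Y$, outside the ball.} The matrix $P$ of Proposition \ref{v}(c) has $m=k-1$ positive eigenvalues and kernel $Y$. Hence $P\in\Gamma_{k-1}$, and $D\sigma_k(P)[E]=(\alpha_*-1)\tr_YE$ for every symmetric $E$. By \eqref{psi} and continuity, there is a neighborhood $\mathcal U\subset\Gamma_{k-1}$ of $P$, independent of $z$ and $\rho$, such that
\[
D\sigma_k(N)[D^2\psi(z)]\ge c\,e(z)\qquad\text{for all }N\in\mathcal U .
\]
By Proposition \ref{v}(c) and $\|D^2\psi\|\le8$, there is $\epsilon_0\in(0,1)$, depending only on $k$, with the following property. If $r/s\le\epsilon_0$, $|z|\ge\rho/2$, and $\rho$ is large, then
\[
N_\zeta=a^{-1}D^2v+\zeta\,(f'a)^{-1}D^2\psi\in\mathcal U\qquad\text{for }0\le\zeta\le1 .
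\]
Integrate in $\zeta$, starting from $\sigma_k(N_0)=0$. Using \eqref{three}, we obtain
\[
\sigma_k(f'D^2v+D^2\psi)=(f'a)^k\sigma_k(N_1)\ge c\,a^{m}e\ge c\,|z|^{m\eta}\frac{\rho^3}{|z|^3}\ge c\rho^3 .
\]
This is at least $2$ for large $\rho$. As $N_1\in\Gamma_{k-1}$, the matrix $f'D^2v+D^2\psi$ lies in $\Gamma_k$. The remaining term in \eqref{D2V} is nonnegative, so \eqref{mono} finishes this case.

\item[Step 3.] \textit{Away from $\Pi$, outside the ball.} Let $\epsilon_0\le r/s\le1$ and $|z|\ge\rho/2$. The point $\hat z=z/|z|$ stays in a compact set disjoint from $\Pi$, and $Dv(\hat z)\ne0$ because $\hat z\cdot Dv(\hat z)=\kappa v(\hat z)>0$. By homogeneity,
\[
|z|^{-\eta}D^2V=f'D^2v(\hat z)+\vartheta\,Dv(\hat z)\otimes Dv(\hat z)+|z|^{-\eta}D^2\psi,
\]
where $f'=f'(v(z))$ and $\vartheta=f''(v(z))|z|^\kappa$. Since $v(z)$ is comparable to $|z|^\kappa$ and $\kappa\tau=\eta/2$, we have
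\[
c\,\eps|z|^{-\eta/2}\le\vartheta\le C\eps|z|^{-\eta/2}.
\]
Take $\rho$ large, depending on $\eps$. Proposition \ref{v}(b) and Taylor's formula at $f'D^2v(\hat z)$ then give $D^2V\in\Gamma_{k-1}$ and
\[
\sigma_k(|z|^{-\eta}D^2V)\ge c\vartheta-C\vartheta^2-C|z|^{-\eta}\ge\frac c2\,\vartheta .
\]
Thus $\sigma_k(D^2V)\ge c\,\eps|z|^{k\eta-\eta/2}$, which is at least $2$ for large $\rho$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the main theorems}

We start with existence. Corollary \ref{cor} is an immediate consequence, since $\eta_k\to0$.

\begin{proof}[Proof of Theorem \ref{main1}]
\leavevmode
\begin{itemize}
\item[Step 1.] \textit{Dirichlet problems.} For each positive integer $l$, choose smooth doubly radial boundary values on $\pd B_l$ that differ from $v$ by at most $1/l$. Let $u_l$ be the solution given by Theorem \ref{known}(a). It is doubly radial by uniqueness. We claim that for every $\eps\in(0,\frac12]$,
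\begin{equation}\label{trap}
V_\eps-\frac1l\le u_l\le v+\frac1l\qquad\text{in }B_l .
\end{equation}
Both inequalities hold on $\pd B_l$, because $V_\eps\le v$. It suffices to show that neither $u_l-v$ nor $V_\eps-u_l$ has a local maximum in $B_l$.

Suppose that $u_l-v$ has a local maximum at $z_0$. If $z_0\notin\Pi$, then \eqref{mono} gives $\sigma_k(D^2v(z_0))\ge1$, which is false. If $z_0\in Y$, then $u_l|_Y$ has a local maximum at $z_0$, because $v=0$ on $Y$. This contradicts \eqref{trace}. The case $z_0\in X$ is the same.

Suppose that $V_\eps-u_l$ has a local maximum at $z_0$. If $z_0\notin\Pi$, then Proposition \ref{sub} and \eqref{mono} give $\sigma_k(D^2u_l(z_0))\ge2$, which is false. If $z_0\in\Pi\setminus\{0\}$, then a smooth function touches $f_\eps(v)$ from above at $z_0$. This is impossible, since near $z_0$ we have $f_\eps(v)\ge c\dist(z,\Pi)^{\alpha_*}$ with $\alpha_*<2$. If $z_0=0$, then $\psi_\rho-u_l$ also has a local maximum at $0$, because $f_\eps(v)\ge0=f_\eps(v(0))$. So $D^2u_l(0)\ge I$ by \eqref{psi}, which contradicts \eqref{eq}. This proves \eqref{trap}.

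By \eqref{trap} and Theorem \ref{known}(b), the $u_l$ and their gradients are locally uniformly bounded. A subsequence converges locally uniformly to a doubly radial function $u$ with
\begin{equation}\label{trap2}
V_\eps\le u\le v\qquad\text{on }\R^{2m},\text{ for every }\eps\in(0,\tfrac12].
\end{equation}

\item[Step 2.] \textit{We show that $u<v$ everywhere.} If a $C^2$ function $\varphi$ touches $u$ from above at $z_0$, then
\begin{equation}\label{visc}
\sigma_k(D^2\varphi(z_0))\ge1 .
\end{equation}
Indeed, $u_l-\varphi-|z-z_0|^4$ has local maxima that converge to $z_0$, and \eqref{mono} applies at those points. Taking $\varphi=v$ shows that $u<v$ off $\Pi$.

By \eqref{trace}, each $u_l|_Y$ is subharmonic, and so is $u|_Y$. Also $u\le0$ on $Y$. If $u$ vanished at a point of $Y$, then it would vanish on all of $Y$ by the strong maximum principle. Then $C|z|^\kappa$ would touch $u$ from above at $0$. This function has zero Hessian at $0$ since $\kappa>2$, contrary to \eqref{visc}. So $u<0=v$ on $Y$, and likewise on $X$.

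\item[Step 3.] \textit{Regularity.} Fix $z_0\in\R^{2m}$. By Step 2, there are $\eps,d>0$ with
\[
f_\eps(v(z_0))-u(z_0)>4d .
\]
Choose $L>|z_0|$ so that $\psi_{\rho(\eps)}>-d/2$ on $\pd B_L$. Let $\chi$ be a smooth, convex, nondecreasing function that vanishes on $(-\infty,d/2]$ and satisfies $q-d\le\chi(q)\le q$ for $q\ge0$. Put
\[
w=\chi(f_\eps(v))-2d+d\,\frac{|z|^2}{L^2}.
\]
The first term vanishes near $\Pi$, so $w$ is smooth. The Hessian of that term is a nonnegative combination of $D^2v$ and $Dv\otimes Dv$, so $D^2w\in\Gamma_k$. We have $w(z_0)-u(z_0)>d$. On $\pd B_L$, \eqref{trap2} gives
\[
w\le f_\eps(v)-d<u-\frac d2 .
\]
Hence for large $l$ the set $\{u_l<w\}\cap B_L$ is compactly contained in $B_L$, and $w-u_l>d/2$ on a fixed ball around $z_0$. Theorem \ref{known}(c) bounds $D^2u_l$ on this ball, uniformly in $l$. By Theorem \ref{known}(d), $u$ is smooth near $z_0$, with $\sigma_k(D^2u)=1$ and $D^2u\in\overline\Gamma_k$. So $u$ is an entire solution of \eqref{eq}, and it is real analytic.

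\item[Step 4.] \textit{The bounds.} Put $\tilde u=u-u(0)$. By Lemma \ref{radial}, $\tilde u\ge0$, and near the origin $\tilde u$ is convex and $\tilde u\le|z|^2$. By \eqref{trap2},
\[
\tfrac12v-C\le\tilde u\le v+C .
\]
In particular $\tilde u\ge c|z|^\kappa-C$ on $\{r=s\}$. Theorem \ref{known}(b) gives $|D\tilde u|\le C|z|^{1+\eta}$ for $|z|\ge1$, and Lemma \ref{radial} then gives $D^2\tilde u\ge-C|z|^\eta I$ there. Together with the behavior near the origin, this yields
\[
0\le\tilde u\le|z|^2+C|z|^{2+\eta},\qquad D^2\tilde u\ge-C|z|^\eta I\qquad\text{on }\R^{2m}.
\]
For $\lambda>0$, the function $\lambda^{-2}\tilde u(\lambda z)$ solves \eqref{eq} and satisfies the same two bounds with $C\lambda^\eta$ in place of $C$. Choosing $C\lambda^\eta\le\delta$ proves the theorem for $n=2k-2$.

For $n>2k-2$, extend the solution so that it is independent of the additional variables. This only adds zero eigenvalues to the Hessian, and all the stated properties persist.\qedhere
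\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $p\ge0$ and $u(0)=0$. Then $u\ge0$ by Lemma \ref{radial}. Let $M(R)=\sup_{B_R}u$, and let $g(R)$ be the value of $u$ on $\Pi\cap\pd B_R$. Constants may now depend on $u$ and $p$.

\begin{itemize}
\item[Step 1.] \textit{Growth on the planes.} On $\pd B_{\sqrt2R}$ we have $\max(r,s)\ge R$, so Lemma \ref{radial} gives
\begin{equation}\label{sphere}
u\ge g(R)\qquad\text{on }\pd B_{\sqrt2R}.
\end{equation}
The function $u-c_0|z|^2/2$ vanishes at $0$, so on every sphere about $0$ its minimum is nonpositive and its maximum is nonnegative. Therefore
\begin{equation}\label{gM}
g(R)\le c_0R^2,\qquad M(R)\ge\frac{c_0}2R^2 .
\end{equation}
It follows that \eqref{semi} implies \eqref{growth}. Indeed, $z=(x,y)$ is the midpoint of $(2x,0)$ and $(0,2y)$, so \eqref{semi} gives
\[
u(z)\le\tfrac12g(2r)+\tfrac12g(2s)+C(1+|z|)^p|z|^2 .
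\]
In both cases of the theorem we thus have $M(R)\le C(1+R)^{2+p}$.

\item[Step 2.] \textit{The planes control the whole space.} Fix $\eta'\in(p,\eta_k)$, and let $\kappa'$ and $W$ be as in Proposition \ref{W}. Theorem \ref{known}(b) gives $|Du|\le CM(2R)/R$ on $\overline B_R$. Also $u\le g(R)$ on $\Pi\cap\overline B_R$. So for $z\in\pd B_R$,
\[
u(z)\le g(R)+C\,\frac{M(2R)}R\dist(z,\Pi)\le g(R)+C_1\frac{M(2R)}{R^{\kappa'}}\,W(z).
\]
The bound by the last expression also holds on $\Pi\cap B_R$. By \eqref{mono}, the difference of $u$ and a positive multiple of $W$ has no local maximum off $\Pi$. Hence the bound holds throughout $B_R$. Given $\Lambda\ge2$, we apply it on $B_{2R/\Lambda}$ and rename the radius to get
\[
M(R)\le g(\Lambda R/2)+C_2\Lambda^{-\kappa'}M(\Lambda R)\qquad\text{for all }R>0 .
\]
Here $C_2$ is independent of $R$ and $\Lambda$. Since $\kappa'>2+p$, we can fix $\Lambda$ with $C_2\Lambda^{-\kappa'}\le\frac12\Lambda^{-2-p}$. Now iterate. The remainder tends to zero by Step 1, and we obtain
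\[
M(R)\le\sum_{l\ge0}\big(2\Lambda^{2+p}\big)^{-l}g(\Lambda^{l+1}R/2)\le\Lambda^2R^2\sup_{R'\ge R}\frac{g(R')}{(R')^2}.
\]
With \eqref{gM}, this shows that $M(R)\le c_0\Lambda^2R^2$ for all $R$. It also shows that $g(R_l)\ge c_1R_l^2$ along a sequence $R_l\to\infty$, where $c_1=c_0/(4\Lambda^2)$.

\item[Step 3.] \textit{The Hessian is bounded.} The functions $u_l(z)=R_l^{-2}u(R_lz)$ solve \eqref{eq}. By Step 2 and Theorem \ref{known}(b), they and their gradients are uniformly bounded on $B_2$. By \eqref{sphere}, $u_l\ge c_1$ on $\pd B_{\sqrt2}$. Put
\[
w=\frac{c_1}2+\frac{c_1}8|z|^2 .
\]
Then $w<u_l$ on $\pd B_{\sqrt2}$. Since $u_l(0)=0$, we have $w-u_l\ge c_1/4$ on a ball $B_{r_0}$ independent of $l$. Theorem \ref{known}(c) gives $|D^2u_l|\le C$ on $B_{r_0}$, that is, $|D^2u|\le C$ on $B_{r_0R_l}$. Letting $l\to\infty$, we find that $D^2u$ is bounded on $\R^{2m}$. By Theorem \ref{known}(d), $u$ is quadratic.\qedhere
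\end{itemize}
\end{proof}

\section{Appendix}

It remains to prove the concentration property used in Lemma \ref{shoot}. Recall that $J=e^t/(1+e^t)$, so that $0<J\le\frac12$ for $t\le0$.

\begin{lemma}\label{conc}
Fix $A>0$. As $m\to\infty$, we have $\av{|\nu-J|}\to0$, uniformly over all $t\le0$ and all $\theta$ with $|\theta e^{-2t}-1|\le A/m$.
\end{lemma}

\begin{proof}
For $1\le j<m$,
\[
\frac{\omega_{j+1}}{\omega_j}=\theta\,\frac{(m+1-j)(m-j)}{j(j+1)},\qquad\sqrt\theta=(1+O(h))\frac J{1-J}.
\]
Fix $\eps\in(0,1)$, and let $m$ be large in terms of $\eps$ and $A$. If $\nu\ge J+\eps$, then
\[
\Big(\frac{\omega_{j+1}}{\omega_j}\Big)^{1/2}\le(1+O(h))\,\frac J\nu\cdot\frac{1+h-\nu}{1-J}\le1-\frac\eps2 .
\]
If $\nu\le J-\eps$, then
\[
\Big(\frac{\omega_{j+1}}{\omega_j}\Big)^{1/2}\ge(1+O(h))\,\frac J{\nu+h}\cdot\frac{1-\nu}{1-J}\ge1+\frac\eps2 .
\]
So every index with $|\nu-J|\ge2\eps$ satisfies $\omega_j\le(1+\eps/2)^{2-\eps m}\max_l\omega_l$. It follows that
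\[
\av{|\nu-J|}\le2\eps+m\,(1+\eps/2)^{2-\eps m},
\]
and the last term tends to zero as $m\to\infty$.
\end{proof}

\end{document}
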